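# Beyond principal-component adjustment: exact limits for testing one coefficient under dense confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Dey and Mukherjee proved that the test adjusted for a fixed number of principal components (PCs) has worst-case size tending to one when $p/n\to\gamma$. We extend this to every number of PCs, up to a sharp threshold. We then find the limits of all tests. If the covariance is known only up to a slowly vanishing error, no valid test beats least squares for $\gamma<1$, and none has nontrivial worst-case power at scale $n^{-1/2}$ for $\gamma\ge1$. This is one case of an exact power envelope with information $(1+\gamma+\dots+\gamma^N)^{-1}$. Finally, we determine the detection threshold up to constants for all $p\ge\gamma_0n$, where $\gamma_0>1$, and give a valid test attaining it.

## 1. Problem and results

We use the model of [BDM], with the noise variances known and scaled to one:
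$$A=W\theta+\eta,\qquad Y=\delta A+W\beta+\xi,\qquad W=Z\Lambda^{1/2}O^\top .$$
Here $\Sigma=O\Lambda O^\top\succ0$ is a spectral decomposition, and $Z\in\mathbb R^{n\times p}$ has i.i.d. entries of mean $0$ and variance $1$. The vectors $\eta,\xi\sim N(0,I_n)$ and $Z$ are independent. The design is *Gaussian* if $Z$ is. We observe $(Y,A,W)$ and test $\delta=0$.

The PC-adjusted test rejects for large $T^2$, where
$$T=A^\top\Pi Y/\|\Pi A\|$$
and $\Pi$ projects off the top $k$ left singular vectors of $W$.

### 1.1 Previous results

Theorem 3.1(i) of [BDM] takes $p/n\to\gamma$, fixed $k$, and a generalized spiked $\Sigma$ (a convergent bulk spectrum plus finitely many outliers). It shows that
$$\sup_{\|\beta\|,\|\theta\|\le M}\mathbb P_{\delta=0}(T^2>t)\to1\quad\text{for every fixed }t.$$
That paper takes $n^{-1/2}$ to be the detection threshold. It leaves open how to repair the test and what happens when $p\gg n$. In factor models, [LTWX] prove validity of PC adjustment with a bounded, possibly overestimated, number of factors.

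For other procedures, the closest results are these.

- Root-$n$ estimators exist for Gaussian designs when $\Sigma$ is known, or when $p/n$ is small enough [D, CLM].
- For the related problem of estimating the noise variance with unknown $\Sigma$, consistency is impossible when $p\ge n^{1+c}$ [VG].
- For that problem, when $\Sigma$ has spectrum in $[1/\kappa,1]$ and $p>n$, Kong and Valiant [KV] obtain error of order $\min(d^{-2},e^{-(d-1)/\sqrt\kappa})+d^{O(d)}p^{(d-1)/2}n^{-d/2}$ for any $d$. For $p\asymp n$ this gives $e^{-c\log n/\log\log n}$, or $(\log\log n/\log n)^2$ if $\kappa=\infty$. Their lower bounds concern fixed accuracy.
- Lu [Lu] studies the minimax rate for a linear functional of a dense regression vector, with unknown covariance and fixed $p/n\in(1,\infty)$. I have seen only excerpts of that preprint, and not its rates. Theorem 3(a,b) may overlap with it when $p/n$ is fixed, and I claim no priority for that case.

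### 1.2 New results

**Theorem 1 (any number of components).** Let $p/n\to\gamma\in(0,\infty)$. Let the entries of $Z$ have a fixed sub-Gaussian law, and let the spectrum of $\Sigma$ stay in a compact subset of $(0,\infty)$. For $k=k_n<n\wedge p$ put
$$\Delta_n=\frac{(n\wedge p-k)(n\vee p-k)^2}{n^2\sqrt{n-k}}.$$

(a) Let $\Pi$ be any orthogonal projection of rank $n-k$ that depends only on $W$. If $\Delta_n\to\infty$ and $t_n=o(\Delta_n^2)$, then for every $M>0$,
$$\sup_{\|\beta\|,\|\theta\|\le M}\mathbb P_{\delta=0}(T^2>t_n)\to1 .$$
For $k=o(n)$, the lower bound on the spectrum can be replaced by $\operatorname{tr}\Sigma\ge cp$.

(b) The threshold is sharp. If $\Delta_n\to0$, the design is Gaussian and $\Sigma=I$, then under $\delta=0$ the PC-adjusted $T$ converges to $N(0,1)$, uniformly over $\|\beta\|,\|\theta\|\le M$.

Thus the test fails whenever $p-k\gg\sqrt n$ if $\gamma<1$, whenever $n-k\gg n^{4/5}$ if $p=n$, and whenever $n-k\to\infty$ if $\gamma>1$.

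The next theorem covers all tests. Let $\Sigma_0\succ0$ be any known sequence of matrices, let $\varepsilon_n\to0$, and let $M_n$ be bounded. Let $\mathcal N_n$ consist of the Gaussian designs and coefficients with
$$(1-\varepsilon_n)\Sigma_0\preceq\Sigma\preceq\Sigma_0,\qquad \beta^\top\Sigma_0\beta\le M_n^2,\qquad\theta^\top\Sigma_0\theta\le M_n^2 .$$
Call tests $\varphi_n$ *valid* if $\limsup_n\sup_{\mathcal N_n}\mathbb E_{\delta=0}\varphi_n\le\alpha$. Write $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 2 (exact power envelope).** Let $p/n\to\gamma\in(0,\infty)$ and $N\in\{1,2,\dots,\infty\}$. Suppose $\sqrt nM_n^2\varepsilon_n^j\to\infty$ for all integers $0\le j<N$. Put $\sigma_N^2=\sum_{j=0}^N\gamma^j$.

(a) For every $h>0$, all valid tests satisfy
$$\limsup_n\inf_{\mathcal N_n}\mathbb E_{\delta=h/\sqrt n}\,\varphi_n\le\Phi(h/\sigma_N-z_\alpha).$$
This remains true if $\Sigma$ must agree with $\Sigma_0$ on a fixed number of given eigenvectors of $\Sigma_0$.

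(b) A valid test attains the bound for all $h>0$ if $N=\infty$. The same holds if $N<\infty$, $M_n\to0$ and $\sqrt nM_n^2\varepsilon_n^N\to0$.

To compare with [BDM], let $\Sigma_0$ be a generalized spiked covariance with spectrum bounded below. Hold its spike eigenvectors fixed and take $\varepsilon_n=M_n=1/\log n$. By Weyl's inequality, every admissible $\Sigma$ is generalized spiked, with the same spikes and limiting spectrum. Here $N=\infty$, so the envelope is
$$\Phi\big(h\sqrt{(1-\gamma)_+}-z_\alpha\big).$$
For $\gamma\ge1$ it equals $\alpha$. **No modification of PC adjustment is then both valid and uniformly powerful at scale $n^{-1/2}$**, even if the population spikes and their eigenvectors are known.

With $M_n=1/\log n$, $\varepsilon_n=n^{-a}$ and $1/(2a)\notin\mathbb Z$, we get $N=\lceil1/(2a)\rceil$. So the envelope has infinitely many phase transitions in $a$.

We now identify the correct scale. Fix $\gamma_0>1$, $\kappa\in(1,\infty]$, $M>0$ and $m_4\ge3$. Let $\mathcal P$ be the class with
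$$\kappa^{-1}I\preceq\Sigma\preceq I,\qquad\|\beta\|,\|\theta\|\le M,\qquad\mathbb EZ_{11}^4\le m_4 .$$
For $\gamma=p/n\ge\gamma_0$ and $\kappa<\infty$, define
$$s=\frac{1-1/\kappa}{\sqrt\gamma},\qquad \mathcal I(x)=\int_s^x\frac{dt}{\sqrt{t(t-s)(1-st)}},\qquad \varrho=\frac{\mathcal I(\gamma^{-1/2})}{\mathcal I(1)}\in(0,1).$$
Set
$$r=\begin{cases}n^{-\varrho/2},&\kappa<\infty,\\ \min\{1,(\log\gamma/\log n)^2\},&\kappa=\infty.\end{cases}$$

**Theorem 3 (detection threshold).** The following hold for large $n$, uniformly over all $p\ge\gamma_0n$.

(a) Some estimator satisfies $\mathbb E(\hat\delta-\delta)^2\le C(1+\delta^2)r^2$ on $\mathcal P$. Hence rejecting when $|\hat\delta|>r\sqrt{C/\alpha}$ has level $\alpha$. Its power tends to one if $r\to0$ and $|\delta|/r\to\infty$.

(b) For each $\epsilon>0$ there is $c>0$ such that, if $|\delta|\le cr$, every test satisfies
$$\inf_{\mathcal P}\mathbb E_\delta\varphi\le\sup_{\mathcal P}\mathbb E_0\varphi+\epsilon .$$
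This holds even when $\mathcal P$ is restricted to Gaussian designs.

(c) Let $p=O(n)$ and let the design be Gaussian. Suppose $\Sigma$ has a known fixed number $k$ of eigenvalues in $[(\log n)^2,\infty)$, and the others lie in $[1/\kappa,1]$. Then (b) still holds. PC adjustment followed by the estimator in (a) has error $O_P((1+|\delta|)r)$, uniformly.

For example, $\gamma=\kappa=2$ gives $r\approx n^{-0.39}$.

To my knowledge, Theorems 1 and 2, Theorem 3(c), and Theorem 3(a,b) for unbounded $p/n$ are new. Theorem 1 treats PCs computed from $W$. The bounds in Theorems 2(a) and 3(b) apply to all tests, including those using PCs of $(A,W)$. I do not revisit the random-effects part of [BDM]. Direct computation of the estimator in Theorem 3 takes time $n^{O(\log n)}$.

### 1.3 Standard facts

Write $s_1\ge s_2\ge\cdots$ for singular values and $K=WW^\top/n$. Let $\mathbb Q$ be the law under which $W$ has i.i.d. $N(0,1)$ entries. "With high probability" means with probability tending to one.

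**(F1)** If $F$ is $L$-Lipschitz in Frobenius norm, then $\mathbb E_{\mathbb Q}e^{t(F-\mathbb E_{\mathbb Q}F)}\le e^{t^2L^2/2}$. The vector of singular values is a $1$-Lipschitz function of the matrix.

**(F2)** [DS] With $\mathbb Q$-probability at least $1-2e^{-t^2/2}$, all $n\wedge p$ singular values lie within $t$ of $[|\sqrt p-\sqrt n|,\sqrt p+\sqrt n]$.

**(F3)** Let $X$ be $m\times l$, $m\ge l$, with i.i.d. standardized sub-Gaussian entries. Then $\|X\|\le C\sqrt m$ with high probability, and by [RV],
$$\mathbb P\{s_l(X)\le t(\sqrt m-\sqrt{l-1})\}\le(Ct)^{m-l+1}+e^{-cm}.$$
If $X$ is $m\times m$, then $\mathbb P\{s_{m+1-j}(X)>Ctj/\sqrt m\}\le e^{-ctj}$ for $t>1$ [W].

**(F4)** Under $\mathbb Q$, if $p/n\to\gamma$, the spectral distribution of $K$ converges to the Marchenko–Pastur (free Poisson) law $F_\gamma$ of mean $\gamma$. Its monic orthogonal polynomials satisfy
$$P_0=1,\quad P_1=x-\gamma,\quad P_{j+1}=(x-1-\gamma)P_j-\gamma P_{j-1}.$$
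Hence $\int P_j^2\,dF_\gamma=\gamma^j$ and $P_j(0)=(-\gamma)^j$.

## 2. Proof of Theorem 1

Put $n_-=n\wedge p$ and $n_+=n\vee p$.

(a) Let $l=\lceil(n_-+k)/2\rceil$. Then $n_+-l\to\infty$ and $\sqrt{n_+}-\sqrt{l-1}\ge(n_+-k)/(4\sqrt{n_+})$. Also, $s_l(Z)$ is at least the least singular value of any $n_+\times l$ submatrix of $Z$ or $Z^\top$. By (F3) and Ky Fan's principle, with high probability,
$$S:=\frac{\operatorname{tr}(\Pi WW^\top)}p\ge\frac1p\sum_{i>k}s_i(W)^2\ge c\,\Delta_n\sqrt{n-k}.$$
If $k=o(n)$ and $\operatorname{tr}\Sigma\ge cp$, this follows instead from $pS\ge\|W\|_F^2-k\|W\|^2\ge c'n^2$.

Draw $\beta=\theta\sim N(0,M^2I/(2p))$. Its norm is at most $M$ with high probability. Given $W$, diagonalize $\Pi WW^\top\Pi$ on the range of $\Pi$. The $n-k$ coordinate pairs of $(\Pi A,\Pi Y)$ are then independent centered Gaussian pairs, with variances $1+w_i$ and covariance $w_i$. Here $\sum w_i=M^2S/2$, and $\max w_i\le C$ with high probability. Therefore
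$$A^\top\Pi Y=M^2S/2+O_P(\sqrt{n-k}),\qquad\|\Pi A\|=O_P(\sqrt{n-k}).$$
The rejection probability averaged over the prior tends to one. So does its supremum over the ball.

(b) Embed $W$ in an $n_+\times n_+$ Gaussian matrix. By (F3), $s_{k+1}(W)=O_P((n_+-k)/\sqrt{n_+})$. Given the singular values, the right singular vectors are Haar distributed. Thus, uniformly over $\|\beta\|\le M$,
$$\|\Pi W\beta\|^2=O_P\big((n_--k)s_{k+1}(W)^2/p\big)=o_P(\sqrt{n-k}),$$
and likewise for $\theta$. It follows that $A^\top\Pi W\beta=o_P(\sqrt{n-k})$. Finally, $\|\Pi A\|^2$ stochastically dominates $\chi^2_{n-k}$, and $A^\top\Pi\xi/\|\Pi A\|$ is exactly $N(0,1)$. ∎

## 3. A prior with an explicit mixture likelihood

Both lower bounds use one prior. It couples $\Sigma$ with $(\beta,\theta)$ so that $(A,Y)$ is exactly Gaussian given $W$.

Fix $t_1,\dots,t_m\in[0,\bar t\,]$. For $V=(V_1,\dots,V_m)$ with $V_j\in\mathbb R^{p\times2}$, define the probability density
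$$\pi(V,W)\propto\exp\Big\{-\tfrac12\|W\|_F^2-\tfrac12\sum_jt_j\|WV_j\|_F^2-\tfrac n2\|V\|_F^2\Big\}.$$
This is a matrix version of a classical density with Gaussian conditionals [GM]. By inspection:

- Given $V$, the rows of $W$ are i.i.d. $N(0,\Sigma_V)$, where $\Sigma_V=(I+\sum_jt_jV_jV_j^\top)^{-1}\preceq I$.
- Given $W$, the columns of $V$ are independent. Those of $V_j$ are $N(0,S_j)$, where $S_j=(nI+t_jW^\top W)^{-1}$.

**Lemma 4.** For every event $\mathcal E$ determined by $W$,
$$\pi(\mathcal E)\le e^{m^2\bar t}\,\mathbb Q(\mathcal E)^{1/2}.\tag{1}$$
If $m=o(\sqrt p)$, then under $\pi$ we have $\|V\|^2\le2p/n$ with high probability, and
$$\|\Sigma_V^{-1}-I\|\le\operatorname{tr}\big(W^\top W+(n/\bar t)I\big)^{-1}+O_P(\bar t\,m\sqrt p/n).\tag{2}$$

*Proof.* The marginal law of $W$ has $\mathbb Q$-density $e^{-F}/\mathbb E_{\mathbb Q}e^{-F}$, where $F=\sum_j\log\det(I+t_jK)$. The derivative of $x\mapsto\log(1+tx^2/n)$ is bounded by $\sqrt{t/n}$, so $F$ is $m\sqrt{\bar t}$-Lipschitz. By Jensen's inequality, the density is at most $e^{-(F-\mathbb E_{\mathbb Q}F)}$. Now (F1) and Cauchy–Schwarz give (1).

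Given $W$, the mean of $V^\top V$ is diagonal, with entries $\operatorname{tr}S_j\le p/n$. Each entry has variance at most $2p/n^2$. So $V^\top V$ is within $O_P(m\sqrt p/n)$ of this mean in Frobenius norm. This proves the bound on $\|V\|$. Multiplying $V_j$ by $\sqrt{t_j}$ gives (2), since $t\operatorname{tr}(nI+tW^\top W)^{-1}$ increases in $t$. ∎

For real $a_1,\dots,a_m$ and $|\delta|\le1$, put $|a|_1=\sum|a_j|$ and
$$R(x)=1-\sum_{j=1}^m\frac{a_jx}{1+t_jx},\qquad D=\begin{pmatrix}0&\delta\\\delta&\delta^2\end{pmatrix}.\tag{3}$$
Let $x_1,\dots,x_n$ be the eigenvalues of $K$.

**Lemma 5.** There are two priors on Gaussian designs, with exposure effects $0$ and $\delta$, under which $\Sigma=\Sigma_V$ and
$$\|\beta\|^2,\ \|\theta\|^2\le10\,|\delta|\,|a|_1\|V\|^2.\tag{4}$$
Under both, $(V,W)\sim\pi$. Call the resulting laws of the data $\mathbb P_0$ and $\mathbb P_1$.

Given $W$, the $n$ coordinate pairs of $(A,Y)$ in an eigenbasis of $K$ are independent centered Gaussian pairs. Their covariances are
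$$\mathsf C(x_i)\ \text{ under }\mathbb P_0,\qquad \mathsf C(x_i)+R(x_i)D\ \text{ under }\mathbb P_1,$$
where $I\preceq\mathsf C(x)\preceq(1+4|\delta||a|_1x)I$.

*Proof.* Since $\|D\|\le2|\delta|$, the matrices $B_j^1=2|\delta a_j|I_2$ and $B_j^0=B_j^1+a_jD$ are positive semidefinite. For $\iota\in\{0,1\}$, draw $V$ from its $\pi$-marginal, take the exposure effect to be $\iota\delta$, and set
$$[\theta,\ \beta+\iota\delta\theta]=\sum_jV_j(B_j^\iota)^{1/2}.$$
The squared Frobenius norm of this matrix is at most $\|V\|^2\sum_j\operatorname{tr}B_j^\iota\le5|\delta||a|_1\|V\|^2$. This gives (4).

We have $[A,Y]=W[\theta,\beta+\iota\delta\theta]+[\eta,\iota\delta\eta+\xi]$ and $WS_jW^\top=K(I+t_jK)^{-1}$. So, given $W$, the pairs are independent and Gaussian with covariances
$$I+\iota D+\sum_j\frac{x_i}{1+t_jx_i}B_j^\iota .$$
The difference between $\iota=1$ and $\iota=0$ is $R(x_i)D$. ∎

Suppose both priors put mass $1-o(1)$ on a class. For any test $\varphi$, the worst-case size on that class is then at least $\mathbb P_0\varphi-o(1)$. The worst-case power is at most $\mathbb P_1\varphi+o(1)$. It therefore suffices to compare $\mathbb P_0$ with $\mathbb P_1$.

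Given $W$, whiten each pair and diagonalize. We obtain $2n$ independent variables, with laws $N(0,1)$ under $\mathbb P_0$ and $N(0,1+y_l)$ under $\mathbb P_1$, where
$$\max_l|y_l|\le2|\delta|\max_i|R(x_i)|,\qquad\sum_ly_l^2=\sum_iR(x_i)^2\big\|\mathsf C(x_i)^{-1/2}D\,\mathsf C(x_i)^{-1/2}\big\|_F^2.\tag{5}$$

## 4. A variance bound for path U-statistics

Our estimators combine polynomial approximation with path U-statistics, as in [KV]; see also [RLTV]. We need a variance bound without their factor $d^{O(d)}$.

In this section $\|\Sigma\|\le1$, and $\gamma=p/n$ is bounded away from zero. Put $q=p+2$ and $z_i=(Z_{i1},\dots,Z_{ip},\eta_i,\xi_i)$. Extend $\Lambda$ by two zero eigenvalues. For $u,v\in\mathbb R^q$ and a real polynomial $f=\sum f_dx^d$, define
$$U_f(u,v)=\sum_d\frac{f_d}{(n)_{d+1}}\sum_{i_0,\dots,i_d\text{ distinct}}u^\top z_{i_0}z_{i_0}^\top\Lambda z_{i_1}z_{i_1}^\top\Lambda\cdots\Lambda z_{i_d}z_{i_d}^\top v,$$
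where $(n)_j$ is the falling factorial. Its mean is $u^\top f(\Lambda)v$.

Since $z_i^\top\Lambda z_{i'}=(WW^\top)_{ii'}$, we can write
$$U_f(u,v)=\frac1n\sum_{i,i'}(u^\top z_i)H_{ii'}(v^\top z_{i'}),$$
where the symmetric matrix $H$ depends only on $f$ and $WW^\top$. Our estimator is $\hat\delta_f=A^\top HY/n$. It corresponds to
$$u=(\Lambda^{1/2}O^\top\theta,1,0),\qquad v=(\Lambda^{1/2}O^\top(\beta+\delta\theta),\delta,1),$$
with the original $p\times p$ matrix $\Lambda$ in these two formulas. Therefore
$$\mathbb E\hat\delta_f=\delta f(0)+\theta^\top\Sigma f(\Sigma)(\beta+\delta\theta).\tag{6}$$

Write $z_iz_i^\top=I+\Xi^i$ and expand. This gives $U_f-\mathbb EU_f=\sum_{j=1}^{\deg f+1}X_j$, where
$$X_j=\frac{\gamma^{-(j-1)/2}}{(n)_j}\sum_{i_1,\dots,i_j\text{ distinct}}\ \sum_{\mathbf a\in[q]^{j+1}}u_{a_0}v_{a_j}\,b(\mathbf a)\prod_{l=1}^j\Xi^{i_l}_{a_{l-1}a_l},\tag{7}$$
$$b(a_0,\dots,a_j)=\frac1{2\pi i}\oint\frac{wf(w)}{(w-\lambda_{a_0})(w-\lambda_{a_j})}\prod_{l=1}^{j-1}\frac{\sqrt\gamma\,\lambda_{a_l}}{w-\lambda_{a_l}}\,dw.\tag{8}$$
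The contour surrounds $[0,1]$.

To check (8), choose which $j$ of the $d+1$ factors contribute $\Xi$. This produces the sum of $\prod_l\lambda_{a_l}^{e_l}$ over $e_0+\dots+e_j=d$, with $e_0,e_j\ge0$ and the other $e_l\ge1$. Expanding (8) in geometric series at infinity gives the same sum, times $\gamma^{(j-1)/2}f_d$. The $X_j$ are orthogonal because the $\Xi^i$ are independent and centered.

**Lemma 6.** Let $j\le n^{1/4}$. Define $X_j$ by (7) for any real array with $|b|\le b_*$. Put
$$\mathcal B_j=q^{-(j-1)}\sum_{\mathbf a}u_{a_0}^2v_{a_j}^2b(\mathbf a)^2.$$
For large $n$,
$$n\,\mathbb EX_j^2\le C\mathcal B_j+Cb_*^2\|u\|^2\|v\|^2\,j/\sqrt n .$$
If $u$ and $v$ have disjoint supports, the first $C$ can be replaced by $1+o(1)$.

*Proof.* Only pairs of tuples $(i_l)$ with the same underlying set contribute to $\mathbb EX_j^2$. Independence of the coordinates gives
$$0\le\mathbb E\,\Xi_{ab}\Xi_{cd}\le(1+m_4\mathbf 1_{a=b})\big(\mathbf 1_{(a,b)=(c,d)}+\mathbf 1_{(a,b)=(d,c)}\big).$$

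View the two index sequences $\mathbf a,\mathbf a'$ as walks with $j$ steps. A *matching* pairs the steps of the first walk bijectively with those of the second, and orients each pair. It forces the indices at matched ends to agree. Put $\mathsf w(\mathbf a)=\prod_{l=1}^j(1+m_4\mathbf 1_{a_{l-1}=a_l})$. Then
$$\mathbb EX_j^2\le\frac{\gamma^{-(j-1)}}{(n)_j}\sum_{\text{matchings}}\ \sum_{\mathbf a,\mathbf a'\text{ compatible}}\big|u_{a_0}v_{a_j}b(\mathbf a)\,u_{a'_0}v_{a'_j}b(\mathbf a')\big|\,\mathsf w(\mathbf a).$$
Let $\bar q=q+m_4$. Since $j\le n^{1/4}$, the prefactor is $(1+o(1))/(n\bar q^{\,j-1})$.

Call an interior position of the first walk *free* if its two step-ends are matched to the same position of the second walk. Let $\nu$ be the number of non-free interior positions.

*Matchings with $\nu\ge1$.* Cutting at the non-free positions leaves $\nu+1$ blocks. Each block is matched, forwards or backwards, to a run of consecutive steps. So the number of matchings with a given $\nu$ is at most
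$$\binom{j-1}{\nu}(\nu+1)!\,2^{\nu+1}\le2(\nu+1)(2j)^\nu .$$

Fix one such matching. Form the bipartite multigraph on the positions of the two walks whose edges join matched step-ends. The four endpoints have degree one, and all other vertices have degree two. Its components are two paths, $j-1-\nu$ cycles of length two, and some longer cycles. Each longer cycle uses at least two non-free positions of the first walk, so there are at most $\nu/2$ of them. Compatible indices are constant on each component.

Bound the $l$-th factor of $\mathsf w$ by $1+m_4$ unless position $l$ is free. This affects $\nu+1$ factors. Sum over the free indices from right to left; each sum equals $\bar q$. The longer cycles contribute at most $q^{\nu/2}$. The two paths contribute at most $\|u\|^2\|v\|^2$, by Cauchy–Schwarz. The total over $\nu\ge1$ is thus at most
$$b_*^2\|u\|^2\|v\|^2\bar q^{\,j-1}\sum_{\nu\ge1}2(\nu+1)(2j)^\nu(1+m_4)^{\nu+1}\bar q^{-\nu/2}\le Cb_*^2\|u\|^2\|v\|^2\bar q^{\,j-1}\frac j{\sqrt n}.$$

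*Matchings with $\nu=0$.* There are two: $\mathbf a'$ equals $\mathbf a$ or its reversal. The first contributes $\sum_{\mathbf a}u_{a_0}^2v_{a_j}^2b(\mathbf a)^2\mathsf w(\mathbf a)$. The second contributes no more, by Cauchy–Schwarz, and contributes zero if the supports are disjoint.

For $j=1$ we have $\mathsf w\le1+m_4$. With disjoint supports, $\mathsf w=1$ on all contributing terms. For $j\ge2$,
$$\sum_{a_1,\dots,a_{j-1}}(\mathsf w(\mathbf a)-1)=\big[(\mathbf 1\mathbf 1^\top+m_4I)^j\big]_{a_0a_j}-q^{j-1}\le\frac{\bar q^{\,j}-q^j}{q}+m_4^j\le Cjq^{j-2}.$$
So replacing $\mathsf w$ by $1$ costs no more than the stated error term. ∎

**Proposition 7.** Let $\gamma\ge\gamma_0>1$ and $\deg f+1\le n^{1/4}$. Let $\|\cdot\|_\Gamma$ be the $L^2$ norm for normalized arc length on $\Gamma=\{|w-1|=\sqrt\gamma\}$. Then
$$\operatorname{Var}U_f(u,v)\le C\|u\|^2\|v\|^2\|f\|_\Gamma^2/n .$$

*Proof.* Put $\phi_a(w)=\sqrt\gamma\lambda_a/(w-\lambda_a)$. On $\Gamma$ we have $|w-\lambda_a|\ge\sqrt\gamma-1+\lambda_a\ge\sqrt\gamma\lambda_a$, so $|\phi_a|\le1$. Also, $\phi_a$ is analytic outside $\Gamma$ and vanishes at infinity.

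For real $c$ and $G$ analytic on and outside $\Gamma$, including at infinity, it follows that
$$\|c+\phi_aG\|_\Gamma^2=c^2+\|\phi_aG\|_\Gamma^2\le c^2+\|G\|_\Gamma^2 .$$
Iterate this, as in the proof of Littlewood's subordination theorem. For any sequence $a_1,a_2,\dots$ and finitely many real $c_j$,
$$\Big\|\sum_{j\ge1}c_j\phi_{a_1}\cdots\phi_{a_{j-1}}\Big\|_\Gamma^2\le\sum_jc_j^2 .$$

Fix end indices $a,a'$ and take $c_j=b(a,a_1,\dots,a_{j-1},a')$. By (8), $c_j$ is the mean over $\Gamma$ of $F\phi_{a_1}\cdots\phi_{a_{j-1}}$, where
$$F(w)=\frac{w(w-1)f(w)}{(w-\lambda_a)(w-\lambda_{a'})},\qquad\|F\|_\Gamma\le C\|f\|_\Gamma .$$
Cauchy–Schwarz gives $\sum c_j^2\le\|F\|_\Gamma(\sum c_j^2)^{1/2}$. Hence $\sum c_j^2\le C\|f\|_\Gamma^2$, and in particular $|b|\le C\|f\|_\Gamma$.

Averaging over independent uniform $a_1,a_2,\dots$ gives $\sum_j\mathcal B_j\le C\|u\|^2\|v\|^2\|f\|_\Gamma^2$. Now sum Lemma 6 over $j\le n^{1/4}$. ∎

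## 5. Proof of Theorem 2

Replacing $W$ by $W\Sigma_0^{-1/2}$, we may assume $\Sigma_0=I$.

### 5.1 The bound on power

To hold finitely many eigenvectors fixed, give those directions zero coefficients and use the construction below on their orthogonal complement. This does not change $\gamma$.

Fix a finite $m$ with $1\le m\le N$. By (F4), the polynomial $P=\sigma_m^{-2}\sum_{j=0}^m(-1)^jP_j$ satisfies $P(0)=1$ and $\int P^2dF_\gamma=\sigma_m^{-2}$. Set
$$t_j=\frac{j\varepsilon_n}{3m\gamma},\qquad R(x)=\frac{P(x)}{\prod_{j=1}^m(1+t_jx)} .$$
Partial fractions for $(1-R(x))/x$ show that $R$ has the form (3), with
$$a_j=\frac{t_jP(-1/t_j)}{\prod_{l\ne j}(1-l/j)}=O(\varepsilon_n^{1-m}).$$

Take $\delta=h/\sqrt n$. By hypothesis, $\delta|a|_1=o(M_n^2)$. Also, $\|\Sigma_V^{-1}-I\|\le t_m\|V\|^2\le\varepsilon_n$ with high probability. By (4), both priors put mass $1-o(1)$ on $\mathcal N_n$.

By (1), events of vanishing $\mathbb Q$-probability have vanishing $\pi$-probability. So, under $\pi$, $\max x_i$ is bounded with high probability, and $n^{-1}\sum R(x_i)^2\to\sigma_m^{-2}$ in probability. Moreover $\mathsf C(x_i)\to I$ uniformly. Thus (5) gives
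$$\max|y_l|\to0,\qquad\sum y_l^2\to2v\quad\text{in probability, where }v=h^2/\sigma_m^2 .$$

Under $\mathbb P_0$, with $G_l$ i.i.d. $N(0,1)$ given $W$,
$$\log\frac{d\mathbb P_1}{d\mathbb P_0}=\frac12\sum_l\Big(\frac{y_l}{1+y_l}G_l^2-\log(1+y_l)\Big)\Rightarrow N(-v/2,v),$$
by Lyapunov's theorem. The Neyman–Pearson lemma and Le Cam's third lemma bound the limiting power of any valid test by $\Phi(\sqrt v-z_\alpha)$. Take $m=N$, or let $m\to\infty$ if $N=\infty$.

### 5.2 Attainment

Let $N=\infty$. If $\gamma\ge1$, use the constant test $\alpha$. If $\gamma<1$, let $\Pi$ project off all columns of $W$. Given $(A,W)$, we have $T\sim N(\delta\|\Pi\eta\|,1)$, and $\|\Pi\eta\|^2/n\to1-\gamma$. So the test $T>z_\alpha$ attains the bound.

Now let $N<\infty$. Take $f(x)=(1-x)^N$ and reject when
$$T_f:=A^\top HY/\|HA\|>z_\alpha .$$
All estimates below are uniform over $\mathcal N_n$. The arrays (8) are bounded, so Lemma 6 gives $\operatorname{Var}U_f(u,v)\le C\|u\|^2\|v\|^2/n$.

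It follows that $A^\top HA/n\to1$ in probability. Also, $A^\top HW\beta/\sqrt n$ has mean $O(\sqrt nM_n^2\varepsilon_n^N)$ and variance $O(M_n^2)$, both of which vanish. Put $S_n=\|HA\|/\sqrt n$. Since $\|A\|^2/n\to1$, Cauchy–Schwarz gives $S_n\ge1-o_P(1)$. For $\delta=h/\sqrt n$ with $h\ge0$, we obtain
$$T_f=G+h/S_n+o_P(1),\tag{9}$$
where $G=A^\top H\xi/\|HA\|$ is standard normal and independent of $(A,W)$. In particular, the test is valid.

It remains to show $S_n\to\sigma_N$. Let $H^\circ$ be $H$ computed from $ZZ^\top$, and put $S_n^\circ=\|H^\circ\eta\|/\sqrt n$. The law of $S_n^\circ$ involves no unknown parameter.

For a vector $x$ independent of $\xi$, $\mathbb E\|x\|^2=\mathbb E(x^\top\xi)^2$. The arrays (8) for $H$ and $H^\circ$ differ by $O(\varepsilon_n)$. Lemma 6 therefore gives
$$\mathbb E\|HW\theta\|^2/n=O(M_n^2),\qquad\mathbb E\|(H-H^\circ)\eta\|^2/n=O(\varepsilon_n^2).$$
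Hence $S_n=S_n^\circ+o_P(1)$.

In $\eta^\top H^\circ\xi$, the vectors $u,v$ have disjoint supports and $\lambda_{a_0}=\lambda_{a_j}=0$. For $j\le N+1$, formula (8) gives $b=(-\sqrt\gamma)^{j-1}$ if all interior eigenvalues equal one, and $b=0$ otherwise. The last part of Lemma 6 yields $\mathbb E(S_n^\circ)^2\le\sigma_N^2+o(1)$.

Let $S\ge1$ be a subsequential weak limit of $S_n^\circ$. Then $\mathbb ES^2\le\sigma_N^2$. By (9) and part (a),
$$\mathbb E\,\Phi(h/S-z_\alpha)\le\Phi(h/\sigma_N-z_\alpha)\quad\text{for all }h>0 .$$
Differentiating at $h=0$ gives $\mathbb E(1/S)\le1/\sigma_N$. Jensen's inequality gives $\mathbb E(1/S)\ge(\mathbb ES^2)^{-1/2}\ge1/\sigma_N$. Equality forces $S=\sigma_N$ almost surely, and (9) completes the proof. ∎

## 6. Proof of Theorem 3

Here $\gamma=p/n\ge\gamma_0$, and no constant depends on $p$. The upper and lower bounds come from the same conformal map, as in Zolotarev's approximation problem.

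### 6.1 The conformal map

For now let $\kappa$ be finite and bounded away from $1$. Put $\zeta_0=\gamma^{-1/2}$, and let $\Omega$ be the open unit disc minus $[0,s]$. This is the Grötzsch ring. There is a conformal map
$$g:\Omega\to\{1<|w|<e^L\},\qquad \log(1/s)<L<\log(4/s),$$
with $|g|\to1$ at the slit [LV, Ch. II]. Normalize $g(\zeta_0)>0$, so that $g(\bar\zeta)=\overline{g(\zeta)}$.

Write $|g|=e^{L\omega}$. Then $\omega$ is harmonic, with boundary values $0$ on the slit and $1$ on the circle. We claim that
$$\omega(\zeta_0)=\varrho .$$
The Schwarz–Christoffel integral $\mathcal I$ maps the upper half-plane onto a rectangle. Its vertical sides are the images of $[0,s]$ and $[1/s,\infty]$. So $\operatorname{Re}\mathcal I$, extended by reflection, is harmonic off these two slits and constant on each. Inversion in the unit circle exchanges the slits, so $\operatorname{Re}\mathcal I$ is constant on that circle. Thus $\omega=\operatorname{Re}\mathcal I/\mathcal I(1)$, proving the claim.

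For $s\le x\le1$ we have $\mathcal I(x)\asymp\operatorname{arcosh}\sqrt{x/s}$, because $1-st$ is bounded below. Therefore
$$L\asymp\log\gamma,\qquad\varrho\asymp\frac1{\sqrt\kappa\,\log\gamma},\qquad L\varrho\le C.\tag{10}$$

### 6.2 Proof of (a)

Suppose $\kappa<\infty$, and put $\ell=\lfloor\log n/(2L)\rfloor$. The imaginary part of $g^\ell+g^{-\ell}$ tends to zero at the slit. By Schwarz reflection,
$$F=\frac{g^\ell+g^{-\ell}}{g(\zeta_0)^\ell+g(\zeta_0)^{-\ell}}$$
extends analytically to the whole disc, with real Taylor coefficients. By (10),
$$F(\zeta_0)=1,\qquad\sup_{[0,s]}|F|\le2e^{-\ell L\varrho}\le Cr,\qquad\|F\|_\infty\le C\sqrt n\,r .$$

Let $F_d$ be its Taylor polynomial of degree $d=\lceil\log n/\log\gamma\rceil$. On $|\zeta|\le\zeta_0$, Cauchy's estimates give
$$|F-F_d|\le\|F\|_\infty\,\zeta_0^{d+1}/(1-\zeta_0)\le Cr .$$
Set $f(\lambda)=F_d((1-\lambda)/\sqrt\gamma)$. Then $|f(0)-1|\le Cr$, and $|f|\le Cr$ on $[1/\kappa,1]$. By Parseval's identity, $\|f\|_\Gamma\le C\sqrt n\,r$. Equation (6) and Proposition 7 give (a).

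Suppose $\kappa=\infty$, and put $d=\lfloor\log n/\log(49\gamma)\rfloor$. If $d=0$, then $r\asymp1$ and $f=1$ suffices. Otherwise, let $\mathsf T_d$ be the Chebyshev polynomial and take
$$f(\lambda)=\frac{1-\mathsf T_d(1-2\lambda)}{2d^2\lambda}.$$
Then $f(0)=1$ and $|\lambda f(\lambda)|\le d^{-2}$ on $[0,1]$. The bound $|\mathsf T_d(z)|\le(2|z|+1)^d$ gives $\|f\|_\Gamma\le C(7\sqrt\gamma)^dd^{-2}\le C\sqrt n\,d^{-2}$. Since $d^{-2}\asymp r$, (a) follows as before.

### 6.3 Proof of (b)

If the class has $\kappa=\infty$, run the construction with the finite value $\kappa=2+(\log n/\log\gamma)^2$. In both cases, (10) gives $r\asymp\kappa^{-1}n^{-\varrho/2}$. So it suffices to treat
$$|\delta|\le c\,\kappa^{-1}n^{-\varrho/2}.$$
In Steps 1–3 the constants are uniform in the working value of $\kappa$, which is $O(\log^2n)$.

**Step 1: a function that is small on the sample spectrum.** The map
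$$x=\psi(\zeta)=1+\gamma-\sqrt\gamma(\zeta+1/\zeta)$$
sends the disc conformally onto the complement of $J=[(\sqrt\gamma-1)^2,(\sqrt\gamma+1)^2]$ in the Riemann sphere. It sends $\zeta_0$ to $0$ and $[0,s]$ to $[-\infty,-1/t_*]$, where
$$\frac1{t_*}=\frac\gamma{\kappa-1}-\frac1\kappa\ge\frac{\gamma-1}{\kappa-1}.\tag{11}$$

Put $\ell=\lceil\log n/(2L)\rceil$ and $G=(e^L/g)^\ell$. Define
$$R_0(\psi(\zeta))=\frac{G(\zeta)+1/G(\zeta)}{G(\zeta_0)+1/G(\zeta_0)} .$$
Since $|G|\to1$ at the circle, Schwarz reflection extends $R_0$ across $J$. Thus $R_0$ is analytic on $\mathbb C\setminus(-\infty,-1/t_*]$, with $R_0(0)=1$ and $\|R_0\|_\infty\le2e^{\ell L\varrho}\le Cn^{\varrho/2}$. Moreover,
$$|R_0(x)|\le Cn^{(\varrho-1)/2}\quad\text{for real $x$ within $10\sqrt\gamma\,n^{-1/4}$ of $J$}.\tag{12}$$

To see (12), note that the denominator is at least $e^{\ell L(1-\varrho)}\ge n^{(1-\varrho)/2}$. On $J$ the numerator has modulus at most $2$. For the other $x$ in (12), $\zeta$ is real and $1-|\zeta|\le4n^{-1/8}$. The maximum principle on $s<|\zeta|<1$ gives $1-\omega(\zeta)\le\log|\zeta|/\log s$. Hence $0\le\log|G|\le C\ell n^{-1/8}\le C$.

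**Step 2: putting it in the form (3).** The function $y\mapsto1-R_0(-1/y)$ is bounded and analytic off $[0,t_*]$, and it vanishes at infinity. Apply Cauchy's formula on contours shrinking to this segment, and pass to a weak-* limit of the resulting measures. After taking real parts, we get a signed measure $\mu$ on $[0,t_*]$ with
$$R_0(x)=1-\int\frac x{1+tx}\,\mu(dt)\quad(x\ge0),\qquad\|\mu\|\le\frac{t_*(1+\|R_0\|_\infty)}\pi\le\frac{C\kappa n^{\varrho/2}}\gamma .$$

Let $m_0=\lceil2(1+5\gamma t_*)\log n\rceil$. By Carathéodory's theorem, the positive and negative parts of $\mu$ can each be replaced by at most $m_0$ atoms in $[0,t_*]$ with the same moments of orders $0,\dots,m_0-1$. Call the resulting function $R_1$.

For $0\le x\le5\gamma$ and $0\le t\le t_*$, the series
$$\frac x{1+tx}=\frac x{1+t_*x}\sum_{i\ge0}\Big(\frac{(t_*-t)x}{1+t_*x}\Big)^i$$
has remainder at most $5\gamma n^{-2}$ after $m_0$ terms. So $|R_1-R_0|\le C\kappa n^{\varrho/2-2}$ on $[0,5\gamma]$.

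Finally, put $\tau=n^{1/4}p^{-1/2}$ and $R(x)=R_1((1-\tau)x)$. This has the form (3), with
$$m=O(\kappa\log n),\qquad\bar t=(1-\tau)t_*,\qquad|a|_1\le C\kappa n^{\varrho/2}/\gamma .$$
Since $\gamma\tau=\sqrt\gamma\,n^{-1/4}$, (12) gives $|R|\le Cn^{(\varrho-1)/2}$ within $5\sqrt\gamma\,n^{-1/4}$ of $J$.

**Step 3: the two mixtures are close.** Apply Lemma 5 to $R$. The quantity $m^2\bar t$ is at most a power of $\log n$. By (1), and (F2) with $t=n^{1/4}$, all $x_i$ lie within $5\sqrt\gamma\,n^{-1/4}$ of $J$ with high probability.

On that event, (5) and $\mathsf C\succeq I$ give $\max|y_l|\le1/2$ and
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0\mid W)=\frac12\sum_l\big(y_l-\log(1+y_l)\big)\le\frac12\sum_ly_l^2\le\frac32\delta^2\sum_iR(x_i)^2\le Cc^2 .$$
The two $W$-marginals agree. By Pinsker's inequality, the total variation distance is at most $Cc+o(1)$.

By (4) and Lemma 4, $\|\beta\|^2,\|\theta\|^2\le Cc\le M^2$ with high probability, once $c$ is small. Also $\Sigma_V\preceq I$. This proves (b) for the class with $\kappa=\infty$.

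**Step 4: the lower eigenvalue bound.** For fixed finite $\kappa$, we must also show $\|\Sigma_V^{-1}-I\|\le\kappa-1$ with high probability. Put
$$b=1/\bar t\asymp\gamma,\qquad\vartheta=\operatorname{tr}(W^\top W+nbI)^{-1},\qquad\bar\vartheta=\mathbb E_{\mathbb Q}\vartheta .$$
The Lipschitz constant of $\vartheta$ is at most $\sqrt n(nb)^{-3/2}\le C(np)^{-1/2}$. By (F1) and (1), $\vartheta\le\bar\vartheta+p^{-1/2}$ with high $\pi$-probability.

Let $w_i$ be the rows of $W$. Put $G_i=(W^\top W-w_iw_i^\top+nbI)^{-1}$ and $q_i=w_i^\top G_iw_i$. The Sherman–Morrison formula gives
$$p=nb\,\vartheta+\sum_{i=1}^n\frac{q_i}{1+q_i}.$$
Under $\mathbb Q$ we have $\mathbb E|q_i-\operatorname{tr}G_i|\le\sqrt{2p}/(nb)$ and $|\operatorname{tr}G_i-\vartheta|\le1/(nb)$. Hence $\mathbb E|q_i-\bar\vartheta|\le Cp^{-1/2}$. With $\Psi(y)=by+y/(1+y)$, taking expectations gives
$$\Psi(\bar\vartheta)=\gamma+O(p^{-1/2}).$$

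On the other hand, $b\ge(1+\tau)/t_*$, so (11) gives $\Psi(\kappa-1)\ge\gamma+\tau(\gamma-1)$. Since $0<\Psi'\le C\gamma$ on $[0,\infty)$, it follows that $\bar\vartheta\le\kappa-1-c'\tau$.

The error term in (2) is $O_P(p^{-1/2}\log n)=o_P(\tau)$. Hence $\Sigma_V\succeq I/\kappa$ with high probability. This proves (b).

### 6.4 Proof of (c)

The substitution $t=s\cosh^2y$ shows that $\varrho$ is smooth in $(\gamma,\kappa)\in(1,\infty)^2$. So, when $p=O(n)$, relative changes of order $1/\log n$ in $n$, $p$ or $\kappa$ change $r$ by a bounded factor. The same is clear for $\kappa=\infty$.

For the lower bound, apply (b) in dimension $p-k$. Then append $k$ independent covariates with large variances and zero coefficients.

For the upper bound, let $W_1$ consist of the first $n_1=\lceil n/\log n\rceil$ rows. Let $O_1$ contain the spike eigenvectors, and let $\hat O_1$ contain the top $k$ right singular vectors of $W_1$. Let $O_2,\hat O_2$ be orthonormal complements. The singular value decomposition and (F2) give, with high probability,
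$$\|O_1^\top\hat O_2\|^2=\|O_2^\top\hat O_1\|^2\le\frac{\|W_1O_2\|^2}{s_k(W_1O_1)^2}\le\frac{Cp}{n_1(\log n)^2}\le\frac{C'}{\log n}.$$
On this event, $\hat O_2^\top\Sigma^{-1}\hat O_2$ has spectrum in $[1-C'/\log n,\ \kappa]$.

Now let $(Y,A,W)$ denote the remaining rows. Choose a matrix $Q$, as a function of the scores $W\hat O_1$, whose rows form an orthonormal basis of the orthogonal complement of those scores. Condition on $W_1$ and the scores.

By Gaussian conditioning, $(QY,QA,QW\hat O_2)$ follows our model with $n-n_1-k$ observations and the same $\delta$. Its coefficients are $\hat O_2^\top\beta$ and $\hat O_2^\top\theta$, and its covariance is $(\hat O_2^\top\Sigma^{-1}\hat O_2)^{-1}$. Multiply the covariates by $(1-C'/\log n)^{1/2}$ and apply (a). ∎
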